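\documentclass[12pt,reqno]{article}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage[margin=1in]{geometry}
\newcommand{\F}{\mathcal{F}}
\newcommand{\X}{\mathcal{X}}
\newcommand{\T}{\mathcal{T}^+}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\var}{\operatorname{var}}
\newtheorem{theo}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{coro}{Corollary}
\theoremstyle{definition}
\newtheorem*{defi}{Definition}
\newtheorem*{exam}{Example}

\title{Dynamic uniqueness without continuity, and the optimal speed of loss of memory for $g$-chains}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Gallesco, Gallo and Takahashi characterized dynamic uniqueness of continuous, strongly non-null kernels on a finite alphabet by a weak-$\ell^2$ criterion. We characterize it for all measurable non-null kernels on a countable alphabet. The correct criterion is weak-$\ell^2$ up to finitely many changes of the trajectory. It forces the existence of a $g$-measure, whatever the discontinuities of the kernel, and this measure is $\phi$-mixing. For continuous kernels, dynamic uniqueness is equivalent to $\phi$-mixing, and the convergence is automatically uniform in the past. We also determine the speed of convergence for square summable variations. For variations of order $n^{-\alpha}$, $\alpha>1/2$, the optimal rates are $n^{1/2-\alpha}$ for the whole future and $n^{-\alpha}$ for a single symbol.
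\end{abstract}

\section{Introduction}

Let $S$ be a finite or countable set. The space of pasts is $\X^-=S^{\{\dots,-2,-1\}}$ and the space of futures is $\Omega=S^{\{0,1,\dots\}}$, both with the product topology. Time runs from left to right, so $xu$ is the past $x$ followed by the finite word $u$. On $\Omega$ we have the coordinates $X_n$, the shift $T$, the cylinders $[u]$, the $\sigma$-algebras $\F_I=\sigma(X_n:n\in I)$ and the tail $\T=\bigcap_n\F_{[n,\infty)}$. For $A\subset\Omega$ put $uA=\{u\omega:\omega\in A\}$ and $u^{-1}A=\{\omega:u\omega\in A\}$. We write $T^n\mu$ for the image of $\mu$ under $T^n$.

A \emph{kernel} is a Borel family $g(\cdot\mid x)$, $x\in\X^-$, of probabilities on $S$. The $g$-chain with past $x$ has the law $P^x$ on $\Omega$ given by $P^x[a]=g(a\mid x)$ and
\[
P^x(uB)=P^x[u]\,P^{xu}(B).
\]
For a probability $\lambda$ on $\X^-$, let $P^\lambda=\int P^x\lambda(dx)$. A \emph{$g$-measure} is a stationary law $P$ on $S^\Z$ under which the future, given the past $x$, has law $P^x$. Its marginals on $\X^-$ and $\Omega$ are also denoted by $P$. We call $g$
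\begin{itemize}
\item \emph{positive} if $g(a\mid x)>0$ for all $a,x$;
\item \emph{recurrent} if, under each $P^x$, every word occurs almost surely (hence infinitely often);
\item \emph{non-null} if $\gamma_a:=\inf_xg(a\mid x)>0$ for every $a\in S$;
\item \emph{continuous} if each $g(a\mid\cdot)$ is continuous.
\end{itemize}
A non-null kernel satisfies $P^x[u]\ge\gamma_u:=\prod_i\gamma_{u_i}$, so it is positive and recurrent. A \emph{regular} kernel is a continuous non-null kernel on a finite alphabet.

For $1\le m\le\infty$, let $\|\mu-\nu\|_{n,m}$ be the supremum of $|\mu(A)-\nu(A)|$ over $A\in\F_{[n,n+m)}$. Abbreviate $\|\cdot\|_n=\|\cdot\|_{n,\infty}$ and $\|\cdot\|=\|\cdot\|_0$. The loss of memory is measured by
\[
\Delta(n,m)=\sup_{x,y}\|P^x-P^y\|_{n,m},\qquad \Phi(n)=\Delta(n,\infty).
\]
Both are non-increasing in $n$. A $g$-measure is \emph{$\phi$-mixing} if $\operatorname{ess\,sup}_x\|P^x-P\|_n\to0$.

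\begin{defi}[\cite{GGT}]
A kernel exhibits \emph{dynamic uniqueness} if all the measures $P^x$ agree on $\T$.
\end{defi}

The main theorem of \cite{GGT} says that a regular kernel exhibits dynamic uniqueness if and only if it satisfies the weak-$\ell^2$ criterion recalled below, an almost sure form of the condition of Johansson and \"Oberg \cite{JO03}. The same paper deduces that the $g$-measure is $\beta$-mixing.

Later work went in two directions. For countable alphabets and discontinuous kernels, possibly with zeros, \cite{GGT25} derives from the weak-$\ell^2$ criterion that there is \emph{at most} one $g$-measure, which is $\beta$-mixing if it exists. Existence for discontinuous kernels has been obtained by assuming that the set of discontinuities is small \cite{GP,FGP}. On the quantitative side, Gallesco and Takahashi \cite{GT} extended the results of \cite{BFG} to non-summable variations, answering a question of \cite{JO08}. For variations $O(n^{-\alpha})$ and every $\varepsilon>0$, they proved
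\begin{equation}\label{old}
\Phi(n)=O(n^{1/2-\alpha+\varepsilon})\ \ (\alpha>\tfrac12),\qquad
\Delta(n,1)=O(n^{1-2\alpha+\varepsilon})\ \ (\tfrac12<\alpha\le1).
\end{equation}

The purpose of this paper is to remove continuity and finiteness of the alphabet from the characterization, to strengthen its conclusion, and to find the true speed of convergence. The first two aims rest on a Baire category argument, which produces words after which the chain almost forgets its past. The third rests on a multiscale estimate of the response of the chain to a change in its remote past.

\section{Results}

Write $h(x,y)^2=\sum_a\big(\sqrt{g(a\mid x)}-\sqrt{g(a\mid y)}\big)^2$ and
\[
H(x,y)(\omega)=\sum_{n\ge0}h(x\omega_0^{n-1},y\omega_0^{n-1})^2 .
\]
If $S$ is finite and $g$ is non-null, omitting the square roots changes $h$ by a bounded factor. In that case the first condition below is the one in \cite{GGT}.

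\begin{defi}
The kernel $g$ satisfies
\begin{itemize}
\item the \emph{weak-$\ell^2$ criterion} if $H(x,y)<\infty$ $P^x$-a.s., for all $x,y$;
\item the \emph{eventual weak-$\ell^2$ criterion} if, for all $x,y$ and $P^x$-a.e.\ $\omega$, there is $\tilde\omega$ differing from $\omega$ in finitely many coordinates such that
\[
\sum_{n\ge0}h(x\omega_0^{n-1},y\tilde\omega_0^{n-1})^2<\infty .
\]
\end{itemize}
\end{defi}

No continuity is assumed in the first two theorems.

\begin{theo}\label{t1}
Let $g$ be positive and recurrent, for instance non-null. The following are equivalent.
\begin{enumerate}[(i)]
\item $g$ exhibits dynamic uniqueness.
\item $P^x|_{\T}\ll P^y|_{\T}$ for all $x,y$.
\item $g$ satisfies the eventual weak-$\ell^2$ criterion.
\item There is a comeager set of pasts $y$ such that $P^x\ll P^y$ for every $x$.
\item Every $P^\lambda$ is trivial on $\T$.
\end{enumerate}
\end{theo}

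\begin{theo}\label{t2}
A non-null kernel exhibits dynamic uniqueness if and only if it has a $\phi$-mixing $g$-measure $P$ such that
\[
P^x\ll P\quad\text{and}\quad\|P^x-P\|_n\to0\qquad\text{for every past }x.
\]
In that case $P$ is the only $g$-measure.
\end{theo}

In particular, for non-null kernels the weak-$\ell^2$ criterion is an \emph{existence} criterion, with no condition on the set of discontinuities. The hypotheses cannot simply be dropped. Every Markov chain with positive transitions satisfies the weak-$\ell^2$ criterion. A transient one may have a non-trivial tail, so Theorem~\ref{t1} needs recurrence. A null recurrent one has no $g$-measure, so positivity and recurrence do not suffice in Theorem~\ref{t2}.

For continuous kernels we obtain more.

\begin{theo}\label{t3}
Let $g$ be non-null and continuous. The following are equivalent.
\begin{enumerate}[(i)]
\item $g$ exhibits dynamic uniqueness.
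\item $g$ satisfies the weak-$\ell^2$ criterion.
\item The pairs $(x,y)$ for which $P^x$ and $P^y$ are not mutually singular on $\T$ form a non-meager set.
\item $\Phi(n)<1$ for some $n$.
\item $\Phi(n)\to0$.
\item $g$ has a $\phi$-mixing $g$-measure.
\end{enumerate}
\end{theo}

By Lemma~\ref{kls} below, (iii) holds as soon as each series $H(x,y)$ converges with positive $P^x$-probability. Thus a regular kernel either forgets its past uniformly, or a generic pair of pasts can be told apart with certainty from the tail. For regular kernels, (i)$\Leftrightarrow$(ii) is the result of \cite{GGT}. The passage from (iv) to (v) is a zero-two law of a familiar kind; compare \cite{Br,TvH}. Item (vi) identifies the mixing property that corresponds to dynamic uniqueness, which $\beta$-mixing does not \cite[Corollary 5]{GGT}.

Without continuity, (i) implies neither (ii) nor (iv) of Theorem~\ref{t3}. So the word ``eventual'' is needed in Theorem~\ref{t1}.

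\begin{exam}
Let $S=\{-1,+1\}$ and $y=(\dots,-1,-1,+1)$. Put $g(+1\mid x)=1/3$ if $x=yu$ for a possibly empty word $u$ with non-negative partial sums, and $g(+1\mid x)=2/3$ otherwise. From any past, the value $1/3$ is used finitely often almost surely. Hence every $P^x$ is absolutely continuous with respect to the Bernoulli$(2/3)$ measure, and dynamic uniqueness holds. For $z=(\dots,+1,+1)$, however, $H(z,y)=\infty$ exactly when all partial sums of $\omega$ are non-negative, and this has $P^z$-probability $1/2$. Starting from $y$ followed by $k$ symbols $+1$, the first $k$ symbols are Bernoulli$(1/3)$. Letting $k\to\infty$ gives $\Phi\equiv1$.
\end{exam}

The example also shows that boundedness of the likelihood ratio need not be a tail event. It is treated as one in the proof of (i)$\Rightarrow$(vii) in the arXiv version of \cite[Theorem 1]{GGT}. Our proof does not use that step, and it confirms the implication for continuous kernels.

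We turn to the speed of convergence. Call $v_0\ge v_1\ge\dots>0$ \emph{admissible} if $\sum v_k^2<\infty$ and, for some $K$, $v_k\le Kv_{3k}$ for all $k$. Say that $g$ has \emph{variations at most $v$} if $h(xu,yu)\le v_{|u|}$ for all $x,y,u$. Every kernel with square summable variations has an admissible bound: take the running averages of the variations and use Hardy's inequality. Put
\[
r(n,m)=\Big(\sum_{n\le k<n+m}v_k^2\Big)^{1/2},\qquad s(m,n)=\sum_{m\le k\le n}\frac{v_k}{\sqrt k},
\]
where an empty sum is $0$.

\begin{theo}\label{t4}
Let $g$ have variations at most $v$, with $v$ admissible. Assume that $\Phi(n)<1$ for some $n$, which holds if $\gamma_a>0$ for at least one symbol $a$. There is a constant $C$ such that
\[
\Delta(n,m)\le C\,r(n,m)\,e^{8s(m,n)}\qquad\text{for all }n\ge0,\ 1\le m\le\infty .
\]
In particular, $\Phi(n)\le C\big(\sum_{k\ge n}v_k^2\big)^{1/2}$ and $\Delta(n,1)\le Cv_ne^{8s(1,n)}$.
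\end{theo}

Here $g$ may have zeros, and the condition on $\Phi$ is necessary for the conclusion. By Cauchy--Schwarz, $s(1,n)=o(\sqrt{\log n})$. The next theorem shows that both factors in the bound are needed.

\begin{theo}\label{t5}
For every admissible $v$ there are $c_0>0$ and kernels with variations at most $v$ as follows.
\begin{enumerate}[(a)]
\item A regular kernel on eight symbols such that, for all $n$ and $m$,
\[
\Delta(n,m)\ge c_0\,r(n,m)\quad\text{and}\quad\Delta(n,1)\ge c_0\,v_n\,s(1,n).
\]
\item A non-null kernel on a countable alphabet such that $\Delta(n,1)\ge c_0\,v_ne^{c_0s(1,n)}$ for all large $n$.
\end{enumerate}
\end{theo}

So the bound on $\Phi$ is optimal for every admissible $v$. The bound $\Delta(n,1)=O(v_n)$ holds for all regular kernels with variations at most $v$ if and only if $\sum v_k/\sqrt k<\infty$. For $v_n\asymp n^{-\alpha}$ with $\alpha>1/2$, the estimates \eqref{old} are replaced by the optimal
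\[
\Phi(n)=O(n^{1/2-\alpha}),\qquad\Delta(n,1)=O(n^{-\alpha}).
\]
We do not determine the best constant in the exponential, and we do not know whether (b) can be realized on a finite alphabet.

For $f:\X^-\to\mathbb R$, let $\var_kf=\sup\{|f(xu)-f(yu)|:x,y\in\X^-,\,|u|=k\}$. Let $L^nf(x)=E^xf(xX_0^{n-1})$ denote the iterates of the transfer operator.

\begin{coro}\label{c1}
Let $g$ be non-null with variations at most $v$, where $v$ is admissible and $\sum v_k/\sqrt k<\infty$. Let $P$ be its $g$-measure. If $\var_kf\le v_k$ for all $k$, then
\[
\sup_x\Big|L^nf(x)-\int f\,dP\Big|\le Cv_n .
\]
Moreover, under $P$ the centered partial sums of $f(X_{-\infty}^{n})$ satisfy the functional central limit theorem, with a possibly zero variance.
\end{coro}

This covers every $\alpha>1/2$. With the rate in \eqref{old}, the same argument would require $\alpha>3/4$.

In summary, for non-null kernels on a countable alphabet:
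\begin{itemize}
\item dynamic uniqueness $\Leftrightarrow$ eventual weak-$\ell^2$ $\Leftrightarrow$ a $\phi$-mixing $g$-measure exists and attracts every past in total variation;
\item under continuity, dynamic uniqueness $\Leftrightarrow$ weak-$\ell^2$ $\Leftrightarrow$ uniform convergence $\Leftrightarrow$ $\phi$-mixing;
\item under an admissible bound $v$, the worst case is $\Phi(n)\asymp r(n,\infty)$ and $\Delta(n,1)=v_n\exp\big(\Theta(s(1,n))+O(1)\big)$.
\end{itemize}

\section{Proof of Theorem \ref{t1}}

We use two standard facts. First, two laws on $\Omega$ agree on $\T$ if and only if $\|\mu-\nu\|_n\to0$ \cite[Chapter 4, Theorem 9.4]{Th}. Second, $\|\mu-\nu\|_n$ is a supremum over a fixed countable family of events, each depending on finitely many coordinates. Hence $\|P^x-\nu\|_n$ is Borel in $x$. If $g$ is continuous, the probabilities of such events are continuous in $x$ by Scheff\'e's lemma, so $\|P^x-\nu\|_n$ and $\|P^x-P^y\|_n$ are lower semicontinuous.

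For $A\in\T$ we write $A=T^{-n}A_n$. Then $A_n\in\T$, and $A_n=u^{-1}A$ for every word $u$ of length $n$.

The first lemma is due to Kabanov, Liptser and Shiryaev \cite{KLS}. It was applied to $g$-chains in \cite{JOP07,GGT}.

\begin{lemma}\label{kls}
Let $\mu,\nu$ be probabilities on $\Omega$ charging every cylinder. Put
\[
h_n^2=\sum_a\Big(\sqrt{\mu(X_n=a\mid X_0^{n-1})}-\sqrt{\nu(X_n=a\mid X_0^{n-1})}\Big)^2,\qquad H=\sum_nh_n^2.
\]
The restriction of $\mu$ to $\{H<\infty\}$ is absolutely continuous with respect to $\nu$. Its restriction to $\{H=\infty\}$ is singular with respect to $\nu$.
\end{lemma}

\begin{proof}
The $\mu$-martingale $Z_n=\nu[X_0^{n-1}]/\mu[X_0^{n-1}]$ has a limit $Z$. The absolutely continuous and singular parts of $\mu$ are its restrictions to $\{Z>0\}$ and $\{Z=0\}$. Given $X_0^{n-1}$, the variable $\xi_n=\sqrt{Z_{n+1}/Z_n}-1>-1$ has mean $-h_n^2/2$ and second moment $h_n^2$. Thus $\sqrt{Z_n}/\prod_{k<n}(1-h_k^2/2)$ is a positive martingale, and $Z=0$ a.s.\ on $\{H=\infty\}$. On $\{H<\infty\}$ both $\sum\xi_n$ and $\sum\xi_n^2$ converge a.s., so $\sqrt Z=\prod(1+\xi_n)>0$.
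\end{proof}

The next lemma replaces continuity.

\begin{lemma}[Forgetting words]\label{baire}
Suppose that all $P^x$ are absolutely continuous with respect to one probability $\nu$. There are a comeager set $G\subset\X^-$, with $Gu\subset G$ for every word $u$, and non-empty words $w_1,w_2,\dots$ such that
\begin{equation}\label{forget}
\|P^{xw_k}-P^{yw_k}\|\le1/k\qquad\text{for all }x,y\in G .
\end{equation}
If $g$ is continuous, one can take $G=\X^-$.
\end{lemma}

\begin{proof}
Since $L^1(\nu)$ is separable, for each $k$ the Polish space $\X^-$ is covered by countably many Borel sets of the form $\{x:\|P^x-\nu_i\|\le1/(2k)\}$. One of them, say $B_k$, is non-meager. By the Baire property it is comeager in a cylinder $\X^-w_k$, and we may take $w_k$ non-empty. Put
\[
G=\{x:\ xuw_k\in B_k\text{ for all $k$ and all words $u$, including the empty one}\}.
\]
Each map $x\mapsto xuw_k$ is a homeomorphism onto an open subset of $\X^-w_k$, so $G$ is comeager. The invariance of $G$ and \eqref{forget} follow from the definition. If $g$ is continuous, each $B_k$ is closed, so $G$ is closed and dense.
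\end{proof}

Let $W_k$ be the set of words in which $w_k$ occurs exactly once, at the end. For recurrent $g$, decomposing according to the first occurrence of $w_k$ gives
\begin{equation}\label{first}
P^x(A)=\sum_{u\in W_k}P^x[u]\,P^{xu}(u^{-1}A).
\end{equation}

\subsection*{Proof of the equivalence of (ii) and (iii)}

Fix $y$. Let $\nu_y$ be a convex combination, with positive weights, of the measures $A\mapsto P^{yu'}(u^{-1}A)$, where $(u,u')$ runs over all pairs of words of equal length. We claim that
\begin{equation}\label{dom}
\text{(ii) implies }P^x\ll\nu_y\text{ for all }x.
\end{equation}
Indeed, let $\nu_y(A)=0$. The set $A^*=\bigcup_{|u|=|u'|}u'(u^{-1}A)$ contains $A$, is Borel, and is invariant under changes of finitely many coordinates. So $A^*\in\T$. Also $P^y(A^*)=0$, and therefore $P^x(A^*)=0$.

The criterion for the pair $(x,y)$ says that
\[
E=\bigcup_{|u|=|u'|}u\{H(xu,yu')<\infty\}
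\]
has full $P^x$-measure. By Lemma~\ref{kls}, the restriction of $P^x$ to $E^c$ is singular with respect to each measure in the combination $\nu_y$, hence with respect to $\nu_y$. Under (ii), \eqref{dom} then gives $P^x(E^c)=0$.

Conversely, assume (iii), and let $A\in\T$ with $P^y(A)=0$. For $|u|=|u'|=n$, positivity gives $P^{yu'}(A_n)=0$. By Lemma~\ref{kls}, $P^{xu}(A_n\cap\{H(xu,yu')<\infty\})=0$. Hence $P^x(A)=P^x(A\cap E)=0$. \qed

\subsection*{Proof that (ii) implies (iv)}

By \eqref{dom}, Lemma~\ref{baire} applies. Let $x,y\in G$ and $P^y(A)=0$. By positivity, $P^{yu}(u^{-1}A)=0$ for every word $u$. By \eqref{forget}, $P^{xu}(u^{-1}A)\le1/k$ for $u\in W_k$. Then \eqref{first} gives $P^x(A)\le1/k$ for every $k$. So the measures $P^x$, $x\in G$, are all equivalent.

Now let $y\in G$ and $P^y(A)=0$. The set $u^{-1}A$ is null for $P^{yu}$, hence for every $P^{yu'}$. Thus $\nu_y(A)=0$. With \eqref{dom} we conclude that
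\begin{equation}\label{ac}
P^x\ll P^y\qquad\text{for all }x\in\X^-,\ y\in G. 
\end{equation}
\qed

\subsection*{Proof that (iv) implies (v), (v) implies (i), and (i) implies (ii)}

Assume (iv). Lemma~\ref{baire} applies, and we can choose $y\in G$ such that $P^y$ dominates every $P^x$. It suffices to prove that $P^y$ is trivial on $\T$. Let $A\in\T$, $w=w_4$ and $p_j=P^{yw}(A_j)$. By L\'evy's zero-one law, for $P^y$-a.e.\ $\omega$ and all $i$,
\[
P^{y\omega_0^{n-1}}(A_{i+n})\longrightarrow\mathbf 1_{A_i}(\omega).
\]
By \eqref{forget}, for each $i$ and all large $n$ such that $\omega_0^{n-1}$ ends with $w$,
\begin{equation}\label{third}
|p_{i+n}-\mathbf 1_{A_i}(\omega)|\le1/3 .
\end{equation}
Fix $d\ge|w|$. By recurrence, there are a.s.\ infinitely many $n$ such that both $\omega_0^{n-1}$ and $\omega_0^{n+d-1}$ end with $w$. Apply \eqref{third} with $i=d$ at time $n$, and with $i=0$ at time $n+d$. Both $\mathbf 1_{A_d}(\omega)$ and $\mathbf 1_A(\omega)$ are within $1/3$ of $p_{n+d}$, so $A_d=A$ $P^y$-a.s. Since $P^{yw}\ll P^y$, we get $p_d=P^{yw}(A)$ for all $d\ge|w|$. Now \eqref{third} with $i=0$ shows that $\mathbf 1_A$ is a.s.\ within $1/3$ of a constant. Hence $P^y(A)\in\{0,1\}$.

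For (v)$\Rightarrow$(i), take $\lambda=(\delta_x+\delta_y)/2$. The implication (i)$\Rightarrow$(ii) is immediate. \qed

\section{Proof of Theorems \ref{t2} and \ref{t3}}

\subsection*{Proof of Theorem \ref{t2}}

The convergence in the statement implies dynamic uniqueness. It also implies that $P$ is the only $g$-measure, since any $g$-measure is a stationary mixture of the $P^x$. Conversely, assume dynamic uniqueness. Take $G$ and $(w_k)$ from Lemma~\ref{baire}, and fix $y\in G$.

\smallskip\noindent\emph{Step 1: uniform convergence on $G$.} We show that
\begin{equation}\label{unif}
\delta_n:=\sup_{x\in G}\|P^x-P^y\|_n\longrightarrow0 .
\end{equation}
Fix $k$. By non-nullness there is $N$ such that, from every past, $w_k$ occurs among the first $N$ symbols with probability at least $1-1/k$. For $|w_k|\le j\le N$, fix a word $u_j$ of length $j$ ending with $w_k$. Let $n\ge N$, $A\in\F_{[n,\infty)}$, $x\in G$, and let $u\in W_k$ have length $j\le N$. Then $u^{-1}A=u_j^{-1}A$, so \eqref{forget} gives
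\[
\big|P^{xu}(u^{-1}A)-P^y(A\mid[u_j])\big|\le1/k .
\]
By \eqref{first}, $\delta_n\le2/k+\max_j\|P^y(\cdot\mid[u_j])-P^y\|_n$. The maximum tends to $0$ because $P^y$ is trivial on $\T$. This proves \eqref{unif}.

\smallskip\noindent\emph{Step 2: a stationary limit.} The measure $T^{n+j}P^y$ is an average of the measures $T^nP^{yu}$, $|u|=j$, and $yu\in G$. Hence $\|T^{n+j}P^y-T^nP^y\|\le\delta_n$. So $T^nP^y$ converges in total variation to a shift-invariant probability $\mu$, and $\|P^x-\mu\|_n\le2\delta_n$ for $x\in G$. By dynamic uniqueness, $\|P^x-\mu\|_n\to0$ for every $x$.

Let $P$ be the stationary extension of $\mu$ to $S^\Z$. Let $Q^x$ be a regular version of its conditional law of the future given the past. We must show that $Q^x=P^x$ a.e. This needs an argument, because $g$ is only measurable and $G$ may be $P$-null.

\smallskip\noindent\emph{Step 3: properties of $Q^x$.} For a word $u$ we have $\mu[u]\ge\gamma_u>0$. The law $\mu_u(B)=\mu(uB)/\mu[u]$ is the limit of $T^nP^y(uB)/T^nP^y[u]$, which is an average of $P^{yu'u}(B)$ over $u'\in S^n$. By martingale convergence, $Q^x(B)=\lim_j\mu_{x_{-j}^{-1}}(B)$ for a.e.\ $x$, simultaneously for all $B$ in the countable family that determines the norms. Consequently, for a.e.\ $x$:
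\begin{enumerate}[(a)]
\item $Q^x[a]\ge\gamma_a$ for all $a$, and $\|Q^x-\mu\|_n\le2\delta_n$ for all $n$;
\item if $x$ ends with $w_k$, then $\|Q^x-P^{zw_k}\|\le1/k$ for all $z\in G$;
\item $Q^x(aB)=Q^x[a]\,Q^{xa}(B)$ for all $a$ and $B$.
\end{enumerate}
Item (c) follows from stationarity. By (a), $P$ is $\phi$-mixing, hence ergodic.

For Borel $D\subset\X^-$, stationarity and (a) give $P(D)\ge\gamma_aP\{x:xa\in D\}$. So null sets pull back to null sets under $x\mapsto xa$. Therefore (a)--(c) hold on a set $G'$ of full measure such that $G'u\subset G'$ for all $u$.

\smallskip\noindent\emph{Step 4: identification of the kernel.} Let $x\in G'$ and $Q^x(A)=0$. By (a) and (c), $Q^{xu}(u^{-1}A)=0$ for every word $u$. By (b), $P^{yu}(u^{-1}A)\le1/k$ for $u\in W_k$. Then \eqref{first} gives $P^y(A)=0$. Together with \eqref{ac}, this yields
\begin{equation}\label{chain}
P^x\ll P^y\ll Q^x\qquad(x\in G').
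\end{equation}
Put $F(z)=\sum_a\big(\sqrt{g(a\mid z)}-\sqrt{Q^z[a]}\big)^2$. By Lemma~\ref{kls} and (c), the series $\sum_nF(xX_0^{n-1})$ converges $P^x$-a.s. By \eqref{chain}, it converges with positive $Q^x$-probability. This holds for all $x\in G'$, so $\sum_{n\ge0}F(X_{-\infty}^{n-1})<\infty$ with positive $P$-probability. The ergodic theorem forces $\int F\,dP=0$. Thus $P$ is a $g$-measure.

Finally, $\mu=\int Q^xP(dx)$ dominates $P^y$ by \eqref{chain}, and so it dominates every $P^x$ by \eqref{ac}. \qed

\subsection*{Proof of Theorem \ref{t3}}

Assume (i). We may take $G=\X^-$. Then \eqref{ac} and Lemma~\ref{kls} give (ii), \eqref{unif} gives (v), and Theorem~\ref{t2} gives (vi). Lemma~\ref{kls} shows that (ii) implies (iii), and (v) implies (iv) trivially. Three implications remain.

\smallskip\noindent(vi)$\Rightarrow$(v). By non-nullness, $P$ has full support in $\X^-$. The function $\|P^x-P\|_n$ is lower semicontinuous, so its supremum equals its essential supremum.

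\smallskip\noindent(iii)$\Rightarrow$(iv). If $\|P^x-P^y\|_n=1$ for all $n$, the limsup of a sequence of separating events is a separating tail event. So the set in (iii) is covered by the closed sets
\[
\{(x,y):\|P^x-P^y\|_k\le1-1/k\},\qquad k\ge1.
\]
One of them contains a product $\X^-u\times\X^-u'$ with $|u|=|u'|=N$. Put $\gamma=\min(\gamma_u,\gamma_{u'})$. For any $x,y$ and $B\in\F_{[k,\infty)}$,
\[
P^x(T^{-N}B)-P^y(T^{-N}B)\le1-\gamma+\gamma P^{xu}(B)-\gamma P^{yu'}(B)\le1-\gamma/k .
\]
Hence $\Phi(N+k)<1$.

\smallskip\noindent(iv)$\Rightarrow$(i). Let $A\in\T$, and suppose that $P^x(A)>0$ and $P^y(A)<1$ for some $x,y$. By L\'evy's zero-one law, $\sup_zP^z(A_n)\to1$ and $\inf_zP^z(A_n)\to0$. Since $A_n\in\T$, this contradicts (iv). So $P^x(A)$ is identically $0$ or identically $1$. \qed

\section{Proof of Theorem \ref{t4} and Corollary \ref{c1}}

Let $M=r(0,\infty)$, so that $\sqrt n\,v_n\le M$. Constants $C$ depend only on $g$ and $v$. Write $x\sim_Ny$ if the last $N$ symbols of $x$ and $y$ agree, and set
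\[
D_N(m)=\sup_{t\ge0}\ \sup_{x\sim_Ny}\|P^x-P^y\|_{t,m}.
\]

We start from the Hellinger estimate and the block coupling, both familiar from \cite{JOP12,GT}. Let $x\sim_Ny$ and $\rho_n=\sum_{|u|=n}\sqrt{P^x[u]P^y[u]}$. Then $\rho_{n+1}\ge\rho_n-v_{N+n}^2/2$. Since $\|P^x-P^y\|_{0,m}^2\le1-\rho_m^2\le2(1-\rho_m)$, we obtain
\begin{equation}\label{hel}
\|P^x-P^y\|_{0,m}\le r(N,m)\le\sqrt m\,v_N .
\end{equation}
The first inequality extends to $m=\infty$.

Next, let $x,y$ be arbitrary. Couple the first $2n$ symbols so that they agree on $[n,2n)$ except with probability at most $\Delta(n,n)$. Conditioning on these symbols gives
\begin{equation}\label{block}
\Delta(2n+t,m)\le\Delta(n,n)\Delta(t,m)+\sup_{x\sim_ny}\|P^x-P^y\|_{t,m}.
\end{equation}
In particular, $\Phi(3n)\le\Phi(n)^2+r(n,\infty)$. The limit of $\Phi$ is less than $1$ and at most its own square, so $\Phi(n)\to0$.

To check the sufficient condition in the theorem, suppose $\gamma_a>0$ and choose $N$ with $r(N,\infty)\le1/2$. Every chain starts with $N$ copies of $a$ with probability at least $\gamma_a^N$. So \eqref{hel} gives $\Phi(N)\le1-\gamma_a^N/2$.

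We shall decompose bounded functions $f$ on $\X^-$ by scale. Let $f_k(x)=\inf\{f(y):y\sim_kx\}$. Then $f_0$ is constant, and $0\le f_{k'}-f_k\le f-f_k\le\var_kf$ for $k\le k'$. Given finite $m,N\ge1$, put $\ell_j=\min(2^jm,N)$. Then
\begin{equation}\label{dec}
f=f_0+(f_{\ell_0}-f_0)+\sum_{j\ge0:\,2^jm<N}(f_{\ell_{j+1}}-f_{\ell_j})+(f-f_N).
\end{equation}

The main estimate says that \eqref{hel} survives, up to the exponential factor, when the window is moved arbitrarily far into the future.

\begin{lemma}\label{resp}
For all finite $m,N\ge1$, we have $D_N(m)\le C\sqrt m\,v_N\,e^{8s(m,N)}$.
\end{lemma}

\begin{proof}
Choose $m_0$ with $\Phi(m_0)\le1/2$. As $D_N$ is non-decreasing, it suffices to treat $m\ge m_0$. Let $x\sim_Ny$ and $A\in\F_{[t,t+m)}$. If $t\le m$, then $|P^x(A)-P^y(A)|\le\sqrt{2m}\,v_N$ by \eqref{hel}.

If $t>m$, write $A=T^{-(t-m)}B$ with $B\in\F_{[m,2m)}$, and put $f(z)=P^z(B)$. Then
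\[
P^x(A)=L^{t-m}f(x),\qquad\var_0f\le\tfrac12,\qquad\var_kf\le\sqrt{2m}\,v_k .
\]
Suppose that $F$ takes values in $[0,b]$ and depends on the last $\ell\le N$ symbols. Then
\[
|L^{t-m}F(x)-L^{t-m}F(y)|\le b\,D_N(\ell).
\]
Indeed, the symbols at negative times read by $F$ are the same for $x$ and $y$, and the others lie in a window of length $\ell$. Apply this to the terms of \eqref{dec}, bounding the last term by $\var_Nf$. Taking the supremum over $x,y,t,A$, we find
\[
D_N(m)\le\tfrac12D_N(m)+\sqrt{2m}\sum_{j:\,2^jm<N}v_{2^jm}D_N(2^{j+1}m)+\sqrt{2m}\,v_N .
\]
Put $e_j=D_N(2^jm)/\sqrt{2^jm}$ and $\alpha_j=\sqrt{2^jm}\,v_{2^jm}\mathbf 1\{2^jm<N\}$. The last inequality, with $2^im$ in place of $m$, reads
\[
e_i\le R_i:=2\sqrt2\,v_N+4\sum_{j\ge i}\alpha_je_{j+1}.
\]
Hence $R_i\le(1+4\alpha_i)R_{i+1}$, while $R_i=2\sqrt2\,v_N$ for large $i$. So $e_0\le2\sqrt2\,v_N\exp(4\sum_j\alpha_j)$. Finally, $\alpha_0\le M$, and for $j\ge1$ monotonicity of $v$ gives $\alpha_j\le2s(2^{j-1}m+1,2^jm)$. Thus $\sum_j\alpha_j\le M+2s(m,N)$.
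\end{proof}

\subsection*{Proof of Theorem \ref{t4}}

Fix a finite $m$. By \eqref{block} and Lemma~\ref{resp},
\[
\Delta(3n,m)\le\Phi(n)\Delta(n,m)+\Lambda_nv_n,\qquad\Lambda_n=C\sqrt m\,e^{8s(m,n)},
\]
where $\Lambda_n\ge1$ is non-decreasing in $n$. Choose $n_0\ge1$ with $\Phi(n_0)\le1/(2K)$. Put $n_j=3^jn_0$ and $q_j=\Delta(n_j,m)/v_{n_j}$. Then $q_{j+1}\le q_j/2+K\Lambda_{n_j}$, and by induction $q_j\le1/v_{n_0}+2K\Lambda_{n_j}$. For $n_j\le n<n_{j+1}$ we have $\Delta(n,m)\le q_jv_{n_j}\le Kq_jv_n$. For $n<n_0$ we use $\Delta\le1$. Therefore
\begin{equation}\label{window}
\Delta(n,m)\le C\sqrt m\,v_n\,e^{8s(m,n)},
\end{equation}
with $C$ independent of $n$ and $m$.

If $m\le n$, then $\sqrt m\,v_n\le Kr(n,m)$, and the theorem follows. If $2\le n<m\le\infty$, let $n'=\lfloor n/2\rfloor$. By \eqref{block} with $t=0$, \eqref{hel} and \eqref{window},
\[
\Delta(n,m)\le\Delta(n',n')+r(n',m)\le C\sqrt{n'}\,v_{n'}+r(n',m).
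\]
Since $3n'\ge n$, we have $v_{n'+i}\le Kv_{n+i}$ for all $i\ge0$. So the right side is at most $Cr(n,m)$. For $n\le1$, use $r(n,m)\ge v_1$. \qed

\subsection*{Proof of Corollary \ref{c1}}

The $g$-measure exists and is $\phi$-mixing by Theorems~\ref{t4} and~\ref{t2}. For $n\ge2$, use \eqref{dec} with $m=1$ and $N=\lfloor n/2\rfloor$. A term with values in $[0,b]$ that depends on the last $\ell\le N$ symbols contributes at most $b\,\Delta(n-\ell,\ell)$ to $\var_0L^nf$. By \eqref{window}, this is at most $Cb\sqrt\ell\,v_n$. Therefore
\[
\var_0L^nf\le Cv_n\Big(v_0+\sum_j2^{j/2}v_{2^j}\Big)+v_N\le Cv_n .
\]
As $\int L^nf\,dP=\int f\,dP$, the first claim follows.

Let $S_n$ be the centered partial sums. Peligrad and Utev \cite{PU} proved the functional central limit theorem for stationary, ergodic, adapted, square integrable sequences such that
\[
\sum_nn^{-3/2}\big\|E(S_n\mid\text{past})\big\|_{L^2}<\infty.
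\]
Here this series is at most $C\sum_nn^{-3/2}\sum_{k\le n}v_k$, which is finite because $\sum v_k/\sqrt k<\infty$. \qed

\section{Proof of Theorem \ref{t5}}

The examples use soft majority votes over windows of growing length, in the spirit of \cite{BK,BHS}. Put
\[
c=\frac1{4\max(1,M)},\qquad\beta_k=v_{k-1}-v_k,\qquad\lambda_j=v_{2^j}-v_{2^{j+1}},\qquad a_j=2^{j/2}\lambda_j\le M,
\]
and $\psi(z)=\max(-1,\min(1,z/7))$. Note that $\sum_{k>n}\beta_k=v_n$ and $\sum_{2^j>n}\lambda_j\le v_n$. For $2^J\le n<2^{J+1}$, writing $v_{2^j}=\sum_{i=j}^J\lambda_i+v_{2^{J+1}}$ gives
\begin{equation}\label{abel}
s(1,n)\le\sum_{j\le J}2^{j/2}v_{2^j}\le4\sum_{j\le J}a_j+4M .
\end{equation}
We use repeatedly that the Hellinger distance between product measures is at most the sum of the distances between the factors.

\begin{lemma}\label{vote}
Let $Z^\pm=\sum_k\zeta_k^\pm$ be finite sums with $|\zeta_k^\pm|\le1$ and $\zeta_k^+-\zeta_k^-=d_k\mathbf 1_{E_k}$, for constants $d_k\ge0$. Suppose that, for each $k$, the event $E_k$ is independent of $(\zeta_i^+,\zeta_i^-)_{i\ne k}$ and $\|Z^\pm-\zeta_k^\pm\|_{L^2}\le3$. Then
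\[
E[\psi(Z^+)-\psi(Z^-)]\ge\tfrac1{14}E[Z^+-Z^-].
\]
\end{lemma}

\begin{proof}
Let $G_k$ be the event that $|Z^\pm-\zeta_k^\pm|\le6$ for both signs. It is independent of $E_k$, and has probability at least $1/2$ by Chebyshev's inequality. On $G_k$, both $Z^+$ and $Z^-$ lie in $[-7,7]$, where $\psi$ is linear. Since $\psi$ is non-decreasing, $\psi(Z^+)-\psi(Z^-)\ge\frac17\sum_kd_k\mathbf 1_{E_k\cap G_k}$. Take expectations.
\end{proof}

\subsection*{Proof of (a)}

The symbols are triples $(U,V,W)\in\{-1,+1\}^3$. Given the past, $U_t,V_t,W_t$ are independent, with respective means
\[
0,\qquad c\sum_{k\ge1}\beta_kU_{t-k},\qquad c\sum_{j\ge0}\lambda_j\,\psi\Big(2^{-j/2}\sum_{i=1}^{2^j}V_{t-i}\Big).
\]
These means lie in $[-1/4,1/4]$, and each changes by at most $2cv_n$ when the last $n$ symbols are kept fixed. On this range the Hellinger distance is at most the difference of the means. So the kernel is regular, with variations at most $4cv\le v$.

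Take two pasts with $U\equiv+1$ and $U\equiv-1$, and equal otherwise. Use the same $U_t$, $t\ge0$, in both chains, and generate $V_t^\pm$ from a common uniform variable, so that $V_t^+\ge V_t^-$. Given $U$, the pairs $(V_t^+,V_t^-)$ are independent, with means
\[
c\sum_{k=1}^t\beta_kU_{t-k}\pm cv_t .
\]
The event $E_t=\{V_t^+\ne V_t^-\}$ has conditional probability $cv_t$, which does not depend on $U$. Hence $E_t$ is independent of the other pairs.

Let $(\theta_t)_{t\ge0}$ be non-negative and finitely supported, with $\sum\theta_t^2=1$. Put $Z^\pm=\sum\theta_tV_t^\pm$. With any one term removed, $Z^\pm$ is the sum of three parts:
\begin{itemize}
\item a conditionally centered part, of $L^2$ norm at most $1$;
\item a linear form in $U$, of $L^2$ norm at most $c\sum\beta_k\le1$ by Young's inequality;
\item a constant, of modulus at most $c\sum\theta_tv_t\le cM\le1$.
\end{itemize}
Lemma~\ref{vote} therefore gives
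\begin{equation}\label{lin}
E[\psi(Z^+)-\psi(Z^-)]\ge\frac c7\sum_t\theta_tv_t .
\end{equation}
The choice $\theta_t=v_t/r(n,m)$ on $[n,n+m)$ yields $\Delta(n,m)\ge c\,r(n,m)/14$. The case $m=\infty$ follows by monotonicity.

Next, for each $j$ with $2^j\le n$, apply \eqref{lin} with $\theta_t=2^{-j/2}$ on $[n-2^j,n)$. The remaining values of $j$ contribute non-negative terms to the difference of the means of $W_n$. Thus
\[
2\Delta(n,1)\ge EW_n^+-EW_n^-\ge\frac{c^2}7\,v_n\sum_{2^j\le n}a_j .
\]
Combine this with \eqref{abel} and $\Delta(n,1)\ge cv_n/14$. \qed

\subsection*{Proof of (b)}

If $s(1,\infty)<\infty$, the kernel in (a) suffices. Otherwise $\sum a_j=\infty$ by \eqref{abel}. Since $ca_j\le1/4$, we can choose $2=j_1<j_2<\cdots$ such that the blocks $I_\ell=[j_\ell,j_{\ell+1})$ satisfy
\[
56\le c\sum_{j\in I_\ell}a_j\le57 .
\]
Note that $j_\ell\ge\ell+1$. We build a cascade in which each block amplifies a signal by a factor of at least $4$.

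A symbol is $(U,V^1,V^2,\dots)$, where $U=\pm1$, $V^\ell\in\{0,1\}$, and only finitely many $V^\ell$ equal $1$. This alphabet is countable. Given the past, the coordinates at time $t$ are independent, $U_t$ is a fair sign, and $V_t^\ell=1$ with probability $p_\ell+\sqrt{p_\ell}\,b_\ell(t)$. Here $p_\ell=2^{-\ell}$ and
\begin{align*}
b_\ell(t)&=c\sum_{j\in I_\ell}\lambda_j\psi(Z_{\ell,j}(t))+c\,2^{-\ell}\sum_{k>2^{j_\ell}}\beta_kU_{t-k},\\
Z_{\ell,j}(t)&=(2^jp_{\ell+1})^{-1/2}\sum_{i=t-2^j}^{t-1}(V_i^{\ell+1}-p_{\ell+1}).
\end{align*}
We have
\begin{equation}\label{small}
|b_\ell|\le2cv_{2^{j_\ell}}\le\tfrac12\,2^{-j_\ell/2}\le\tfrac12\sqrt{p_\ell}.
\end{equation}
So the probability of $V^\ell_t=1$ lies in $[p_\ell/2,3p_\ell/2]$, and the kernel is well defined and non-null. A change $\delta$ in $b_\ell$ moves the law of $V^\ell_t$ by at most $|\delta|$ in Hellinger distance. When the last $n$ symbols are kept fixed, the changes in all the $b_\ell$ add up to at most $4cv_n$. Hence the variations are at most $v$.

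Start again from pasts with $U\equiv\pm1$ that are otherwise equal. Use the same future $U$, and a common uniform variable for each pair $(\ell,t)$. By induction on time, $V^{\ell,+}_t\ge V^{\ell,-}_t$ and $b_\ell^+(t)\ge b_\ell^-(t)$. Put $\eta_\ell(t)=E[b_\ell^+(t)-b_\ell^-(t)]$. The terms involving $U$ give
\begin{equation}\label{seed}
\eta_\ell(t)\ge2c\,2^{-\ell}v_n\qquad\text{whenever }0\le t\le n\text{ and }2^{j_\ell}\le n .
\end{equation}

Now let $t\ge2^{j_{\ell+1}}$ and $j\in I_\ell$. Condition on $U$ and on the uniform variables of the layers above $\ell+1$. This fixes all $b_{\ell+1}^\pm(i)$, and the pairs $(V_i^{\ell+1,+},V_i^{\ell+1,-})$ become independent. The terms of $Z^\pm_{\ell,j}(t)$ have modulus at most $1$, because $j\ge\ell+1$. Their variances add up to at most $3/2$. By \eqref{small}, the moduli of their means add up to at most $2^{j/2}\sup|b_{\ell+1}|\le1/2$. So Lemma~\ref{vote} applies conditionally. Averaging, we obtain
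\begin{equation}\label{amp}
\eta_\ell(t)\ge\frac c{14}\sum_{j\in I_\ell}\lambda_j2^{-j/2}\sum_{i=t-2^j}^{t-1}\eta_{\ell+1}(i)
\ge4\min_{t-2^{j_{\ell+1}}\le i<t}\eta_{\ell+1}(i).
\end{equation}

For $n\ge8$, let $k$ be the largest integer with $2^{j_k+1}\le n$. Iterate \eqref{amp} for $\ell=1,\dots,k-1$, starting at time $n$. All the times involved are non-negative, since $\sum_{\ell<k}2^{j_{\ell+1}}\le n$. With \eqref{seed}, this gives
\[
\Delta(n,1)\ge\sqrt{p_1}\,\eta_1(n)\ge\sqrt{p_1}\,c\,2^{k-1}v_n .
\]
On the other hand $n<2^{j_{k+1}+1}$, so \eqref{abel} and the choice of the blocks give $s(1,n)\le Ck$. The claim follows. \qed

\end{document}
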